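# The sixth-order thin-film equation from three-dimensional fluid–structure interaction: moving interface and optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A viscous layer of thickness $\varepsilon$ is covered by an undamped elastic layer of thickness $h$. Both are three-dimensional. For the linear problem with a fixed interface, Bukal and Muha proved weak convergence to a linear sixth-order thin-film equation. We treat the Navier–Stokes equations with a moving interface, whose displacement may be as large as the film thickness. We prove that a unique smooth solution exists as long as the solution of the nonlinear thin-film system stays smooth and positive, and that it converges in every $C^k$ norm. For horizontal forces the thickness error is $O(\varepsilon^2+h^2)$, and this is optimal. The linear problem is a special case.

## 1. Introduction

### Known results

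Bukal and Muha [4] coupled the Stokes and Lamé systems across a fixed interface. They took $\varepsilon=h^\gamma$, with Lamé constants and solid density of size $h^{-\kappa}$. For $\kappa\le3\gamma+2$ they proved weak convergence, along subsequences, to a linear sixth-order equation [4, Theorem 1.1]. In the smaller range
$$\max\{2\gamma+1,\tfrac74\gamma+\tfrac32\}\le\kappa<2\gamma+2\tag{1}$$
they obtained relative $L^2$ errors [4, Theorem 1.2]. With $\sigma=\min\{\gamma/2,\,2\gamma+2-\kappa\}$, these are $O(h^\sigma)$ for velocity and pressure and $O(h^{\min\{\sigma,1/2\}})$ for the vertical displacement. Related linear results are in [9, 11, 12].

In [5] the same authors derived the nonlinear equation for a two-dimensional fluid under a damped one-dimensional beam that moves only vertically. They give no rate, and they restrict to two dimensions because the proof needs global strong solutions. To my knowledge this is the only rigorous derivation with a moving elastic wall.

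Lubrication limits are also known for capillary surfaces [10] and rigid walls [14]. For a bulk elastic solid with a moving interface there are local [8] and near-equilibrium [7] existence theorems, at fixed geometry.

### What is new

1. We derive the **nonlinear** thin-film equation from the **3D/3D moving-interface problem**, with no structural damping and no restriction on the direction of the displacement. Existence on the lubrication time scale is part of the conclusion.
2. We prove error estimates in every $C^k$ norm and in the **whole range** $\kappa\le3\gamma+2$. In the range (1), our error is at most a constant times $h^{2\sigma}$, the square of the error in [4].
3. We show that the thickness error is **optimal**.
4. We determine the horizontal sliding of the solid in all these regimes. Its law changes at $\kappa=2\gamma+2$.
5. For the linear problem, convergence of velocity and displacement is strong for every $L^2$ force.

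The $C^k$ estimates require a smooth force that is switched on smoothly. We do not study touchdown of the limiting film. Our theorem does not contain [5], which uses a different wall model and allows rough forces and non-flat initial data.

The proof is a Nash–Moser iteration [13, 15] with constants uniform in the small parameters, a strategy used for water waves in [2]. It uses Alinhac's good unknown [1], the Piola transform as in [3], and the classical plate scaling [6]. The main step is the uniform linear estimate of Proposition 7.

## 2. Setting and results

Let $\mathbb T=\mathbb R^2/\mathbb Z^2$ and $\Omega=\mathbb T\times(0,1)$. We write vectors as $v=(v',v_3)$. Component indices $i,j$ take the values $1,2$, and $\nabla,\Delta$ act on $x\in\mathbb T$. A bar is the mean over $\mathbb T$ and a dot is $\partial_t$. Unless stated otherwise, forces and unknowns are defined for $t\le T$ and vanish for $t\le0$.

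### The coupled problem

The solid has reference domain $\mathbb T\times(\varepsilon,\varepsilon+h)$, density $\varrho_s$ and Lamé constants $E\lambda,E\mu>0$. It obeys linear elastodynamics and its top is free. The fluid fills the region between the no-slip bottom $x_3=0$ and the displaced lower face of the solid. It obeys the Navier–Stokes equations with density $\varrho_f$, viscosity $\eta$ and force $\alpha f(x,x_3/\varepsilon,t/\mathsf T)$, where $\mathsf T=(Eh^3\varepsilon^3)^{-1}$. Velocity and traction are continuous across the interface.

Measure time in units of $\mathsf T$, and the two vertical variables in units of $\varepsilon$ and $h$. Write velocity, pressure and displacement as
$$\alpha\varepsilon^2(V',\varepsilon V_3),\qquad \alpha P,\qquad \frac{\alpha}{Eh^3}(hU',U_3).$$
The remaining parameters are
$$\delta=\frac{\alpha}{Eh^3\varepsilon},\qquad a=\frac{\varrho_f\varepsilon^2}{\mathsf T},\qquad b=\frac{\varrho_s}{Eh^2\mathsf T^2},\qquad c=\frac b{\varepsilon^2}.$$

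The solid variable is $(x,z)\in\Omega$. Let $e$ be the symmetric gradient, and set $e^h_{ij}=e_{ij}$, $e^h_{i3}=h^{-1}e_{i3}$, $e^h_{33}=h^{-2}e_{33}$. Define
$$\mathfrak e(U,\psi)=\int_\Omega2\mu\, e^h(U):e^h(\psi)+\lambda\operatorname{tr}e^h(U)\operatorname{tr}e^h(\psi),$$
$$\langle\mathcal SU,\psi\rangle=b\int_\Omega(h^2\ddot U'\cdot\psi'+\ddot U_3\psi_3)+\mathfrak e(U,\psi),\qquad \operatorname{Tr}\psi=(\varepsilon h\psi',\psi_3)|_{z=0}.$$

Put $Z=\operatorname{Tr}U$. We pull the fluid back to $(x,y)\in\Omega$ by
$$\Phi=\big(x+\delta Z',\ y(1+\delta Z_3)\big).$$
Let $D=(D_1,D_2,D_3)$ and $D_t=\partial_t-\dot\Phi\cdot D$ be the pulled-back Eulerian derivatives. We write $|_0$ and $|_1$ for traces at $y=0,1$, and put $N=\partial_1\Phi\times\partial_2\Phi|_1$. The scaled stress $\Sigma=\Sigma(V,P)$ is
$$\Sigma_{ij}=\eta\varepsilon^2(D_iV_j+D_jV_i)-P\delta_{ij},\qquad \Sigma_{i3}=\eta(D_3V_i+\varepsilon^2D_iV_3),$$
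$$\Sigma_{3i}=\varepsilon^2\Sigma_{i3},\qquad \Sigma_{33}=2\eta\varepsilon^2D_3V_3-P.$$
Let $I_\varepsilon=\operatorname{diag}(1,1,\varepsilon^2)$, and take divergences of matrices by rows. The problem for $X=(V,P,U)$ is $\mathcal F(X)=0$, where
$$\begin{aligned}
\mathcal F_1&=aI_\varepsilon(D_t+\delta V\cdot D)V-D\cdot\Sigma-(f',\varepsilon f_3)\circ\Phi,\\
\mathcal F_2&=D\cdot V,\qquad \mathcal F_3=V|_0,\qquad \mathcal F_4=V|_1-\dot Z,\\
\mathcal F_5&=\mathcal SU+\operatorname{Tr}^*(\Sigma|_1N).
\end{aligned}\tag{2}$$
Setting $\delta=0$ in (2) gives exactly the rescaled linear problem of [4].

### The reduced problem

Let $b_0\ge0$ and $c_0\in[0,\infty]$. The unknowns are the deflection $w(x,t)$ and the sliding $A(t)\in\mathbb R^2$. Put
$$H=1+\delta w,\qquad \tilde f=f'(x+\delta A,yH,t),\qquad B=\frac{\mu(\lambda+\mu)}{3(\lambda+2\mu)}.$$
The reduced system is
$$\begin{aligned}
&\dot w-\tfrac12\dot A\cdot\nabla H=\frac1{12\eta}\operatorname{div}\Big(H^3\Big(\nabla P^0-6\int_0^1y(1-y)\tilde f\,dy\Big)\Big),\\
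&P^0=b_0\ddot w+B\Delta^2w,\\
&c_0\ddot A=\mathsf R:=\int_\Omega yH\tilde f-\eta\dot A\int_{\mathbb T}H^{-1}-\frac12\int_{\mathbb T}P^0\nabla H .
\end{aligned}\tag{3}$$
If $c_0=\infty$, the last equation is replaced by $A=0$. The associated velocity and displacement are
$$(V^0)'=y\dot A+\frac{H^2}\eta\int_0^1(\min\{y,s\}-ys)\big(\tilde f(x,s,t)-\nabla P^0\big)\,ds,$$
$$V^0_3=y\nabla H\cdot(V^0)'-\operatorname{div}\int_0^yH(V^0)',\qquad U^{KL}=\big(-(z-\tfrac12)\nabla w,\ w\big).$$

The arXiv version of [4] has $8B$ in place of $B$, and the opposite sign in the force term of the velocity profile. These are slips, and our comparisons refer to the corrected statements.

### Results

Write $\mathring\psi=\psi-(\overline{\psi'|_{z=0}},0)$. The symbol $\partial^\beta$ always denotes *tangential* derivatives, that is, derivatives in $(x,t)$. Let $\iota=0$ if $f_3\equiv0$ and $\iota=1$ otherwise. Put
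$$r=\varepsilon^2+h^2+\iota\varepsilon+|b-b_0|+|c-c_0|,$$
where $|c-\infty|$ means $1/c$.

**Theorem 1.** *Let $M,T>0$, $\delta\in[0,1]$, $b_0\in[0,M]$ and $c_0\in[0,\infty]$. Let $f$ be smooth, and let $(w,A)$ be a smooth solution of (3) with $H>0$ for $t\le T$. There are $r_0>0$ and constants $C_k$ with the following property.*

*If $0<a\le M\varepsilon^2$, $b>0$ and $r\le r_0$, then (2) has a unique smooth solution for $t\le T$. For every $k$,*
$$\|V-V^0\|_{C^k}+\|P-P^0\|_{C^k}+\|Z-(A,w)\|_{C^k}+\sum_{|\beta|\le k}\sup_t\|\partial^\beta(\mathring U-U^{KL})\|_{H^1(\Omega)}\le C_kr .$$
*The constants depend only on $\eta,\lambda,\mu,M,T,f$, a lower bound for $H$, and bounds for $(w,A)$ and its derivatives.*

No relation between $\varepsilon$ and $h$ is needed. Under the power laws of [4], with $E=h^{-\kappa}$ and $\varrho_s=\hat\varrho E$, we have
$$a=\varrho_f\varepsilon^2h^{3\gamma+3-\kappa},\qquad b=\hat\varrho h^{2(3\gamma+2-\kappa)},\qquad c=\hat\varrho h^{2(2\gamma+2-\kappa)}.$$
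So Theorem 1 covers every $\gamma>0$ and $\kappa\le3\gamma+2$:

| regime | $(b_0,c_0)$ | terms of $r$ beyond $\varepsilon^2+h^2+\iota\varepsilon$ |
|---|---|---|
| $\kappa<2\gamma+2$ | $(0,0)$ | $h^{2(2\gamma+2-\kappa)}$ |
| $\kappa=2\gamma+2$ | $(0,\hat\varrho)$ | none |
| $2\gamma+2<\kappa<3\gamma+2$ | $(0,\infty)$ | $h^{2(\kappa-2\gamma-2)}+h^{2(3\gamma+2-\kappa)}$ |
| $\kappa=3\gamma+2$ | $(\hat\varrho,\infty)$ | none |

There is no smallness assumption on $w$ or $f$. Every smooth $w$ with $\bar w=0$ and $H>0$ occurs for some force, because the two moments of $\tilde f$ in (3) can be prescribed independently.

For example, take $\alpha=1$, $\kappa=\gamma+3$ and $\gamma>1$, so that $\delta=1$. Let $f=(g(x,t),0)$ with $g$ odd in $x$. For even $H$ and $A=0$, system (3) is the classical equation
$$\partial_tH=\frac1{12\eta}\operatorname{div}\big(H^3(B\nabla\Delta^2H-g)\big).$$

**Theorem 2 (optimality).** *Fix the data of Theorem 1, with $w\not\equiv0$ and $f_3\equiv0$. For small $r$ and every function $g(x,t)$,*
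$$\|P-g\|_{L^2}\ge C^{-1}\varepsilon^2,\qquad \|U_3-g\|_{L^2}\ge C^{-1}h^2 .$$
*If instead $f_3$ does not vanish identically on the limiting fluid domain, then $\|P-g\|_{L^2}\ge C^{-1}\varepsilon$.*

**Theorem 3 (the linear problem).** *Let $\delta=0$, $0<a\le M\varepsilon^2$ and $0<b\le M$, with $\varepsilon,h$ small.*

*(a) For smooth $f$, system (3) has a unique smooth solution, with bounds independent of $(b_0,c_0)$. So Theorem 1 holds unconditionally. The choice $(b_0,c_0)=(b,c)$ gives the error $O(\varepsilon^2+h^2+\iota\varepsilon)$ in all regimes.*

*(b) Let $f\in L^2(\Omega\times(0,T))$, and let $\varepsilon,h\to0$, $b\to b_0$, $c\to c_0$. Then $(V',\varepsilon V_3)\to((V^0)',0)$ strongly in $L^2$, together with the $y$-derivative. Also $\mathring U\to U^{KL}$ in $L^\infty(0,T;H^1)$, $\bar Z'\to A$ uniformly, and $P\to P^0$ in distributions.*

*(c) Let $f$ be smooth on $\overline\Omega\times[0,T]$, not necessarily zero at $t=0$. Take zero initial data, $c\le1$ and $b_0=c_0=0$. Then the errors in (b) for velocity, displacement and sliding are $O(\varepsilon+h^2+\sqrt c)$.*

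From now on all constants are independent of $\varepsilon,h,a,b$. We take $r_0\le1$ as small as needed.

## 3. Spaces and the approximate solution

Let $|\cdot|_s$ be the norm of $H^s(\mathbb T)$. Let $\mathcal U=H^1(\Omega)^3$, with
$$\|\psi\|_{\mathcal U}^2=\mathfrak e(\psi,\psi)+|\overline{\operatorname{Tr}\psi}|^2.$$
Periodic rigid motions are constant, and $|e|\le|e^h|$. So Korn's inequality and the trace theorem on $\Omega$ give, for $\vartheta=\operatorname{Tr}\psi$,
$$\|\mathring\psi\|_{H^1}+h^{-2}\|\partial_z\psi_3\|_{L^2}+|\vartheta|_{1/2}+(\varepsilon h)^{-1}|\vartheta'-\bar\vartheta'|_{1/2}\le C\|\psi\|_{\mathcal U}.\tag{4}$$

For a Hilbert space $\mathbb E$ on which horizontal translations act, let $\mathcal H^s(\mathbb E)$ consist of the functions whose tangential derivatives of order at most $s$ lie in $L^2(-\infty,T;\mathbb E)$. For $s\in\mathbb N$, unknowns $X$ and right-hand sides $G=(G_1,\dots,G_5)$ have the norms
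$$\|X\|_s=\|(V,P)\|_{H^s}+\|U\|_{\mathcal H^s(\mathcal U)}+\|\mathcal SU\|_{\mathcal H^s(\mathcal U')},$$
$$\|G\|_s=\sum_{l\le4}\|G_l\|_{H^s}+\|G_5\|_{\mathcal H^s(\mathcal U')}.$$
Here $H^s$ is the space-time Sobolev norm. In Sections 3–6, "smooth" means that all these norms are finite.

The norms satisfy the usual interpolation inequalities. There are also smoothing operators $S_\theta$, $\theta\ge1$, with
$$\|S_\theta X\|_{s'}\le C\theta^{s'-s}\|X\|_s,\qquad\|X-S_\theta X\|_s\le C\theta^{s-s'}\|X\|_{s'}\qquad(s\le s').$$
To construct them, extend $(V,P)$ in $y$. Then convolve with a rescaled Schwartz kernel supported in $t\ge0$, with integral one and vanishing higher moments. For $U$, convolve in $(x,t)$ only, which commutes with $\mathcal S$.

**Lemma 4.** *There is $U^0$ with $\mathring U^0=U^{KL}+O(h^2)$ and $\operatorname{Tr}U^0=(A,w)+O(r)$ in every $C^k$, such that $X^0=(V^0,P^0,U^0)$ satisfies*
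$$\|X^0\|_s\le C_s,\qquad\|\mathcal F(X^0)\|_s\le C_sr.$$

*Proof.* All error bounds in this proof persist under tangential differentiation.

Put $A_*=A$ if $c_0<\infty$. Otherwise define $A_*$ by $c\ddot A_*=\mathsf R$. In both cases $A_*=A+O(r)$ and $c\ddot A_*=\mathsf R+O(r)$.

Let $\tilde z=z-\frac12$, $\nu=\lambda/(\lambda+2\mu)$ and $m=6B(\tilde z^2-\frac14)$. Choose a polynomial $p(z)$ with $\mu(\partial_zp+\frac\nu2\tilde z^2)=m$. Set
$$U^0=\frac{(A_*,0)}{\varepsilon h}+U^{KL}+h^2\Big(p\,\nabla\Delta w,\ \frac\nu2\tilde z^2\Delta w\Big).\tag{5}$$
Since $\varepsilon h\le r$, we have $\operatorname{Tr}U^0=(A,w)+O(r)$.

*The fluid.* Up to $O(r)$ we may take $Z=(A,w)$. Then $D_i=\partial_i-yH^{-1}\partial_iH\,\partial_y$ and $D_3=H^{-1}\partial_y$. The definition of $V^0$ gives
$$D\cdot V^0=0,\qquad V^0|_0=0,\qquad -\eta D_3^2(V^0)'+\nabla P^0=\tilde f.$$
The first equation in (3) says that $V^0|_1=(\dot A,\dot w)$. For any $X$ we have
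$$\Sigma=-PI+\eta(D_3V',0)\otimes e_3+\varepsilon^2\Sigma_1,\tag{6}$$
where $\Sigma_1$ is a uniformly bounded linear function of $DV$. Hence $\mathcal F_1,\dots,\mathcal F_4$ are $O(r)$ in every $H^s$.

At $y=1$,
$$\Sigma N=\Big(\eta H^{-1}\dot A-H\int_0^1y\tilde f\,dy+\tfrac12H\nabla P^0+P^0\nabla H,\ -P^0\Big)+O(r).$$
The horizontal part of the main term has mean $-\mathsf R$. By (4), for $\vartheta=\operatorname{Tr}\psi$,
$$\int_{\mathbb T}\Sigma N\cdot\vartheta=-\int_{\mathbb T}P^0\vartheta_3-\mathsf R\cdot\bar\vartheta'+O(r)\|\psi\|_{\mathcal U}.\tag{7}$$

*The solid.* The stress $S=2\mu e^h(U^0)+\lambda\operatorname{tr}e^h(U^0)I$ satisfies
$$S_{33}=O(h^2),\qquad S_{i3}=hm\,\partial_i\Delta w,\qquad \partial_jS_{ij}=-12B\tilde z\,\partial_i\Delta w+O(h^2).$$
The function $m$ vanishes at $z=0,1$, with $\partial_zm=12B\tilde z$ and $\int_0^1m=-B$. When we integrate by parts, the leading terms in $\psi'$ therefore cancel. Using (4), we get
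$$\mathfrak e(U^0,\psi)=-\int_\Omega m\,\Delta^2w\,\psi_3+O(h^2)\|\psi\|_{\mathcal U}=B\int_{\mathbb T}\Delta^2w\,\vartheta_3+O(h^2)\|\psi\|_{\mathcal U}.$$
In the inertia term, the translation contributes $c\ddot A_*\cdot\varepsilon h\int_\Omega\psi'$, and the rest of $(U^0)'$ has zero mean. So (4) gives
$$\langle\mathcal SU^0,\psi\rangle=\int_{\mathbb T}(b\ddot w+B\Delta^2w)\vartheta_3+c\ddot A_*\cdot\bar\vartheta'+O(r)\|\psi\|_{\mathcal U}.$$
Adding (7) yields $\mathcal F_5=O(r)$. The same formulas bound $\|X^0\|_s$. ∎

Below, $d$ is a large absolute integer, which we increase finitely many times. We consider smooth $X$ with
$$\|X-X^0\|_d\le\rho.\tag{8}$$
Fix $\rho$ and $r_0$ so small that $1+\delta Z_3\ge\frac12\min H$ and $|\nabla Z'|\le\frac12$. Then $\Phi$ is a diffeomorphism onto the region below a graph. The height of this graph is bounded above and below, and its slope is bounded.

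Apart from the linear term $\mathcal SU$, the map $\mathcal F$ is built from traces and from smooth functions of finitely many derivatives of $(V,P,Z)$. No negative power of $\varepsilon$ or $h$ occurs. So (4) and Moser's inequalities give, for $X$ and $X+Y$ satisfying (8),
$$\begin{gathered}
\|\mathcal F(X)\|_s\le C_s(r+\|X-X^0\|_{s+d}),\qquad \|\mathcal F'(X)Y\|_0\le C\|Y\|_d,\\
\|\mathcal F(X+Y)-\mathcal F(X)-\mathcal F'(X)Y\|_0\le C\|Y\|_d^2 .
\end{gathered}\tag{9}$$

## 4. Uniform inequalities for the fluid

For fields that vanish at $y=0$, put
$$|\phi|_{\mathcal V}=\|(\varepsilon\nabla,\partial_y)(\phi',\varepsilon\phi_3)\|_{L^2(\Omega)}.$$
This norm also controls $(\phi',\varepsilon\phi_3)$ in $L^2$. Let $\mathcal V$ be the space of such $H^1$ fields that are divergence free in $(x,y)$. They satisfy
$$\phi_3=-\operatorname{div}\int_0^y\phi'.\tag{10}$$

For $k\in2\pi\mathbb Z^2$ write $\langle k\rangle=1+|k|$. Define a norm for vector fields on $\mathbb T$ by
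$$|\vartheta|_{\mathcal T}^2=\sum_k\langle\varepsilon k\rangle|\hat\vartheta'(k)|^2+\langle\varepsilon k\rangle^3\langle k\rangle^{-2}|\hat\vartheta_3(k)|^2 .$$
Since $\max\{1,\varepsilon\langle k\rangle\}\le\langle\varepsilon k\rangle\le\langle k\rangle$,
$$|\vartheta|_{-1}+|\vartheta'|_0+\varepsilon|\vartheta'|_{1/2}+\varepsilon|\vartheta_3|_0+\varepsilon^2|\vartheta|_{1/2}\le C|\vartheta|_{\mathcal T}\le C|\vartheta|_{1/2}.\tag{11}$$

**Lemma 5.** *For $\phi\in\mathcal V$ we have $\big|\phi|_1\big|_{\mathcal T}\le C|\phi|_{\mathcal V}$. There is a translation-invariant linear map $\mathcal E$ into $\mathcal V$ with $|\mathcal E\vartheta|_{\mathcal V}\le C|\vartheta|_{\mathcal T}$, such that $\mathcal E\vartheta|_1=\vartheta$ whenever $\bar\vartheta_3=0$. Moreover $\|\mathcal E\vartheta\|_{H^s(\Omega)}\le C_s|\vartheta|_{s+1}$.*

*Proof.* Fix $k$ and write $l=\langle\varepsilon k\rangle$. If $g(0)=0$, then $|g(1)|^2\le2\|g\|\|\partial_yg\|$, and so
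$$l|g(1)|^2\le C(\|\partial_yg\|^2+\varepsilon^2|k|^2\|g\|^2).$$
Apply this to $\hat\phi'$. If $\varepsilon|k|\ge1$, apply it also to $\varepsilon\hat\phi_3$ and use $l\le2\varepsilon\langle k\rangle$. If $\varepsilon|k|<1$, use (10) for $\hat\phi_3$. This proves the trace bound.

Choose $g_0,g_1\in C_c^\infty([0,1))$ with $g_0(0)=\int g_1=1$ and $g_1(0)=\int g_0=0$. Define $\phi=\mathcal E\vartheta$ by (10) and
$$\hat\phi'=\hat\vartheta'\,g_0(l(1-y))+\frac{\mathrm ik}{|k|^2}\hat\vartheta_3\,l\,g_1(l(1-y)),$$
omitting the last term when $k=0$. The boundary values are as claimed. Both $\hat\phi'$ and $\varepsilon\hat\phi_3$ are combinations of fixed compactly supported functions of $l(1-y)$. Their amplitudes are at most $C(|\hat\vartheta'|+l\langle k\rangle^{-1}|\hat\vartheta_3|)$. The squared $\mathcal V$-norm is at most $Cl$ times the squared amplitude, as required. The $H^s$ bound follows from the same formula and $l\le\langle k\rangle$. ∎

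Let $J=\det d\Phi=N_3(1+\delta Z_3)$ and $D_\varepsilon=(\varepsilon D_1,\varepsilon D_2,D_3)$. The viscous form is
$$\mathfrak d(v,\varphi)=\int_\Omega J\,\Sigma(v,0):D\varphi=2\eta\int_\Omega J\operatorname{sym}D_\varepsilon(v',\varepsilon v_3):\operatorname{sym}D_\varepsilon(\varphi',\varepsilon\varphi_3).$$

**Lemma 6.** *If $v|_0=0$ and $\varepsilon$ is small, then $\mathfrak d(v,v)\ge C^{-1}|v|_{\mathcal V}^2$.*

*Proof.* Stretch the horizontal Eulerian variable by $1/\varepsilon$. Then $D_\varepsilon$ becomes the ordinary gradient, and the top has slope $O(\varepsilon)$. Partition the base into squares with side in $[1,2]$. The column over each square is the image of a box, with sides bounded above and below, under a map with differential $I+O(\varepsilon)$.

On these boxes Korn's inequality holds uniformly for fields vanishing on the base. By absorption it also holds on the columns. Apply it to $(v',\varepsilon v_3)$ and sum. Finally, $\|D_\varepsilon(v',\varepsilon v_3)\|_{L^2}$ is uniformly equivalent to $|v|_{\mathcal V}$, because $\partial_y\Phi$ is vertical. ∎

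### Dependence on the background

Put $\Lambda_n=1+\|X\|_{n+d_0}$, with $d_0$ a fixed large integer and $d>d_0$. By (8) and interpolation,
$$\Lambda_1\le C,\qquad\Lambda_m\Lambda_n\le C\Lambda_{m+n},\qquad\Lambda_{m+1}\Lambda_{n+1}\le C\Lambda_{m+n+1}.\tag{12}$$
Each of the finitely many coefficients built from $X$ below has $C^{n+4}$ norm at most $C_n\Lambda_n$.

For a time-dependent operator $L$ and a tangential derivative $\partial$, put $\partial L=[\partial,L]$. Bilinear forms are regarded as operators into the dual space. We write an estimate for $L$ with the sign $\preceq$ if it holds for every $\partial^\beta L$ with constant $C_\beta\Lambda_{|\beta|}$. By the Leibniz rule and (12), such estimates can be composed.

The weights of $\mathcal T$ satisfy Peetre's inequality uniformly in $\varepsilon$. Hence, for a coefficient matrix $L$,
$$|L\vartheta|_{\mathcal T}\preceq\min\{|\vartheta|_{1/2},\ \varepsilon^{-1}|\vartheta|_{\mathcal T}\}.\tag{13}$$
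If $L_{13}=L_{23}=0$, then also $|L\vartheta|_{\mathcal T}\preceq|\vartheta|_{\mathcal T}$ and $|L\phi|_{\mathcal V}\preceq|\phi|_{\mathcal V}$. This applies to the Piola matrix $\Theta=J^{-1}d\Phi$ and to its inverse. Recall that
$$JD\cdot(\Theta\phi)=\operatorname{div}_{x,y}\phi,\qquad N\cdot\Theta\phi|_1=\phi_3|_1,\qquad\int_{\mathbb T}N_3=1.$$

## 5. The linearized problem

**Proposition 7.** *For smooth $X$ satisfying (8) there is a linear map $\Psi(X)$ on smooth data such that*
$$\|\Psi(X)G\|_s\le C_s\big(\|G\|_{s+d}+\|X-X^0\|_{s+d}\|G\|_d\big),\tag{14}$$
$$\|\mathcal F'(X)\Psi(X)G-G\|_0\le C\|\mathcal F(X)\|_d\|G\|_d.\tag{15}$$
*If $\mathcal F(X)=0$, then $\Psi(X)$ is the two-sided inverse of $\mathcal F'(X)$.*

We call a map *tame* if it satisfies an estimate of the form (14). Compositions of tame maps are tame, with a larger $d$.

### Step 1. The good unknown

Let $(\mathsf v,\mathsf p,u)$ be a variation of $X$, and put $\zeta=\operatorname{Tr}u$. The variation of $\Phi$ is $\Xi=\delta(\zeta',y\zeta_3)$. The variation of $N$ is $\delta\,n(\zeta)$, where
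$$n(\zeta)=(\partial_1\zeta\times\partial_2\Phi+\partial_1\Phi\times\partial_2\zeta)|_1.$$
Set $v=\mathsf v-\Xi\cdot DV$ and $q=\mathsf p-\Xi\cdot DP$. This change of unknowns and its inverse are tame.

If $g$ has variation $\mathsf g$, then $D_lg$ has variation $D_l(\mathsf g-\Xi\cdot Dg)+\Xi\cdot DD_lg$, for $l=1,2,3,t$. We are thus led to the system
$$\begin{gathered}
aI_\varepsilon(\partial_t+\mathcal C)v-D\cdot\Sigma(v,q)=G_1,\qquad D\cdot v=G_2,\qquad v|_0=G_3,\\
v|_1-(\partial_t-K)\zeta=G_4,\qquad\mathcal Su+\operatorname{Tr}^*\big(\Sigma(v,q)N+\mathcal B\zeta\big)=G_5.
\end{gathered}\tag{16}$$
Here, with $\Sigma=\Sigma(V,P)$,
$$\mathcal Cv=(\delta V-\dot\Phi)\cdot Dv+\delta v\cdot DV,\qquad\mathcal B\zeta=\delta(\zeta\cdot D\Sigma)N+\delta\,\Sigma\, n(\zeta).$$

The exact linearization has $K_0\zeta=\delta\,\zeta\cdot DV|_1$ in place of $K\zeta$. We modify it so that volume is conserved exactly. At $y=1$ we have $\partial_t\partial_i\Phi=K_0\partial_i\Phi-\delta\partial_i\mathcal F_4$. It follows that
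$$n_*:=\dot N+K_0^TN=\delta\big(\mathcal F_2N-n(\mathcal F_4)\big).$$
Define $K\zeta=K_0\zeta-N_3^{-1}(n_*\cdot\zeta)e_3$. Then
$$N\cdot(\partial_t-K)\zeta=\partial_t(N\cdot\zeta).\tag{17}$$

The difference between $\mathcal F'(X)(\mathsf v,\mathsf p,u)$ and the left side of (16) is
$$\big(\Xi\cdot D\mathcal F_1,\ \Xi\cdot D\mathcal F_2,\ \Xi\cdot DV|_0,\ (K_0-K)\zeta,\ 0\big).$$
At $y=0$ the field $\Xi$ is tangent to the bottom, so the third entry is linear in $\nabla\mathcal F_3$. The whole difference therefore has $\|\cdot\|_0$ norm at most $C\|\mathcal F(X)\|_d\|\zeta\|_{L^2}$.

So it suffices to show that (16) has a unique smooth solution, depending tamely on $G$.

### Step 2. Homogeneous constraints

Extend $G_3$ constantly in $y$ and put
$$v^1=G_3+e_3(1+\delta Z_3)\int_0^y(G_2-D\cdot G_3),\qquad G_*=G_4-v^1|_1,$$
$$u^1=-e_3\int_0^t\!\!\int_{\mathbb T}N\cdot G_*,\qquad v^2=\Theta\mathcal E\Theta^{-1}\big(G_*+(\partial_t-K)u^1\big).$$
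By (17), the last bracket has zero flux against $N$, so it equals $v^2|_1$. The triple $(v^1+v^2,0,u^1)$ depends tamely on $G$. After subtracting it, we may assume $G_2=G_3=G_4=0$.

Call $(\varphi,\psi)\in H^1(\Omega)^3\times\mathcal U$ a *test pair* if $\varphi|_0=0$ and $\varphi|_1=\operatorname{Tr}\psi$. For smooth unknowns, the first and last equations of (16) are equivalent to the following identity for all test pairs:
$$\begin{aligned}
\int_\Omega J\big(aI_\varepsilon(\partial_t+\mathcal C)v-G_1\big)\cdot\varphi+\mathfrak d(v,\varphi)&\\
+\langle\mathcal Su-G_5,\psi\rangle+\int_{\mathbb T}\mathcal B\zeta\cdot\operatorname{Tr}\psi&=\int_\Omega Jq\,D\cdot\varphi .
\end{aligned}\tag{18}$$

### Step 3. Passage to a fixed space

Let $\mathbb W_t$ be the space of test pairs with $D\cdot\varphi=0$ at time $t$. Its flat counterpart is
$$\mathbb W=\{\chi=(\phi,\psi)\in\mathcal V\times\mathcal U:\ \phi|_1=\operatorname{Tr}\psi\}.$$
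On $\mathbb W$ we use the seminorm $|\chi|=|\phi|_{\mathcal V}$ and the norm $\|\chi\|^2=|\chi|^2+\mathfrak e(\psi,\psi)$. By Lemma 5, $\|\psi\|_{\mathcal U}\le C\|\chi\|$.

Define
$$\Pi\chi=\psi-e_3\int_{\mathbb T}N\cdot\operatorname{Tr}\psi,\qquad\mathcal Z\chi=\operatorname{Tr}\Pi\chi,$$
$$\mathcal J\chi=\Theta\big(\phi+\mathcal E(\Theta^{-1}\mathcal Z\chi-\phi|_1)\big),\qquad\mathcal J_1\chi=\Theta\mathcal E\Theta^{-1}(\dot{\mathcal Z}-K\mathcal Z)\chi .$$
We have $\int N\cdot\mathcal Z\chi=0$. Together with (17), this shows that both arguments of $\mathcal E$ have third component of mean zero. Hence $\mathcal J\chi|_1=\mathcal Z\chi$ and $\mathcal J_1\chi|_1=(\dot{\mathcal Z}-K\mathcal Z)\chi$.

Lemma 5, (4), (11) and (13) give
$$\|\Pi\chi-\psi\|_{L^2}+|\mathcal Z\chi|_{\mathcal T}+|\mathcal J\chi|_{\mathcal V}\preceq|\chi|,\qquad|\mathcal J_1\chi|_{\mathcal V}\preceq\min\{\|\chi\|,\varepsilon^{-1}|\chi|\}.\tag{19}$$
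For $\zeta=\mathcal Z\chi$ they also give
$$|\zeta|_{1/2}+\varepsilon^{-1}|\zeta'-\bar\zeta'|_{1/2}\preceq\|\chi\|.\tag{20}$$

The map $(\mathcal J,\Pi):\mathbb W\to\mathbb W_t$ is bijective. Its inverse sends $(\varphi,\tilde\psi)$ to
$$\psi=\tilde\psi-\overline{\varphi_3|_1}\,e_3,\qquad\phi=\Theta^{-1}\varphi-\mathcal E(\Theta^{-1}\varphi|_1-\operatorname{Tr}\psi).$$
In particular, $|\chi|\le C|\mathcal J\chi|_{\mathcal V}$.

We look for a solution of the form
$$u=\Pi\xi,\qquad v=\mathcal J\dot\xi+\mathcal J_1\xi,\qquad\xi(t)\in\mathbb W.\tag{21}$$
The three homogeneous constraints in (16) then hold automatically.

### Step 4. The interface term

For $\zeta=\mathcal Z\xi$ and $\vartheta=\mathcal Z\chi$, let $\mathfrak b(\xi,\chi)=\int_{\mathbb T}\mathcal B\zeta\cdot\vartheta$. Let $\mathfrak b_+$ and $\mathfrak b_-$ be its symmetric and antisymmetric parts. We claim that
$$|\mathfrak b_+(\xi,\chi)|\preceq\|\xi\|\|\chi\|,\qquad|\mathfrak b_-(\xi,\chi)|\preceq\|\xi\|\,|\chi|,\qquad|\mathfrak b(\xi,\xi)|\le\tfrac12\|\xi\|^2+C_0|\xi|^2.\tag{22}$$
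Thus the symmetric part can be put into the energy, and the antisymmetric part is controlled by the fluid dissipation.

Any first-order form is bounded by $|\zeta|_{1/2}|\vartheta|_{1/2}$. With (20), this gives the first estimate.

The component $n(\zeta)_3$ depends only on $\nabla\zeta'$. So, by (6), $\mathfrak b$ is a sum of four forms:

1. the pressure term $\int R^i\partial_i\zeta\cdot\vartheta$, with skew-symmetric matrices $R^i$;
2. $\varepsilon^2$ times a first-order form;
3. a first-order form involving only $\zeta'$ and $\vartheta'$;
4. a form of order zero.

The antisymmetric part of the first is $-\frac12\int(\partial_iR^i)\zeta\cdot\vartheta$, which has order zero. Types 2 and 3 are preserved by transposition. An antisymmetric form of order zero has no $\zeta_3\vartheta_3$ term. Splitting $\zeta'$ into its mean and the remainder, we obtain
$$|\mathfrak b_-|\preceq\varepsilon^2|\zeta|_{1/2}|\vartheta|_{1/2}+|\zeta'-\bar\zeta'|_{1/2}\big(|\vartheta'|_{1/2}+|\vartheta_3|_0\big)+|\zeta|_0|\vartheta'|_0+|\bar\zeta'|\,|\vartheta_3|_{-1}.$$
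By (11), (19) and (20), this gives the second estimate.

For the third, use $R^i_{33}=0$ and (20):
$$|\mathfrak b(\xi,\xi)|\le C\big(|\zeta'|_{1/2}+\varepsilon^2|\zeta|_{1/2}+|\zeta|_0\big)|\zeta|_{1/2}\le C\varepsilon\|\xi\|^2+C|\zeta|_0\|\xi\|.$$
Interpolation gives $|\zeta|_0\le|\zeta|_{-1}^{1/3}|\zeta|_{1/2}^{2/3}\le C|\xi|^{1/3}\|\xi\|^{2/3}$. For small $\varepsilon$, Young's inequality completes the proof of (22).

### Step 5. Tangential estimates

Let
$$\mathcal I(v,u)=\big(\sqrt{aJ}\,(v',\varepsilon v_3),\ \sqrt b\,(hu',u_3)\big)\in L^2(\Omega)^6.$$
Insert (21) in (18) and test with $(\mathcal J\chi,\Pi\chi)$. The result is
$$(\mathcal Q\ddot\xi+\mathcal Q_1\dot\xi+\mathcal Q_0\xi,\mathcal Q\chi)_{L^2}+\mathfrak D(\dot\xi,\chi)+\mathfrak A(\xi,\chi)+\mathfrak R(\xi,\chi)=\ell(\chi)\tag{23}$$
for all $\chi\in\mathbb W$, where
$$\mathcal Q=\mathcal I(\mathcal J,\Pi),\quad\mathcal Q_1=\mathcal I(\dot{\mathcal J}+\mathcal C\mathcal J+\mathcal J_1,\,2\dot\Pi),\quad\mathcal Q_0=\mathcal I(\dot{\mathcal J}_1+\mathcal C\mathcal J_1,\,\ddot\Pi),$$
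$$\mathfrak D=\mathfrak d(\mathcal J\cdot,\mathcal J\cdot),\qquad\mathfrak A=\mathfrak e+\mathfrak b_++(C_0+1)(\cdot,\cdot)_{\mathcal V},$$
$$\mathfrak R=\mathfrak d(\mathcal J_1\cdot,\mathcal J\cdot)+\mathfrak b_--(C_0+1)(\cdot,\cdot)_{\mathcal V},\qquad\ell(\chi)=\int_\Omega JG_1\cdot\mathcal J\chi+\langle G_5,\Pi\chi\rangle.$$
The functional $\ell\in\mathcal H^s(\mathbb W')$ depends tamely on $G$. For the vertical component, apply (10) to $\Theta^{-1}\mathcal J\chi$ and integrate by parts in $x$.

Since $a\le M\varepsilon^2$ and the principal part of $\mathcal C$ is scalar,
$$\|\mathcal I(v,0)\|_{L^2}\preceq\varepsilon|v|_{\mathcal V},\qquad\|\mathcal I(\mathcal Cv,0)\|_{L^2}\preceq|v|_{\mathcal V}.$$
Using $b\le M+1$, (19) and (22), we get, for each first-order tangential derivative $\partial$,
$$\begin{gathered}
\|(\partial\mathcal Q)\chi\|_{L^2}+\|\mathcal Q_1\chi\|_{L^2}\preceq|\chi|,\qquad\|\mathcal Q_0\chi\|_{L^2}\preceq\|\chi\|,\\
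|\mathfrak D(\xi,\chi)|\preceq|\xi||\chi|,\qquad|\mathfrak A(\xi,\chi)|\preceq\|\xi\|\|\chi\|,\qquad|\mathfrak R(\xi,\chi)|\preceq\|\xi\|\,|\chi|.
\end{gathered}\tag{24}$$
The form $\mathfrak A$ is symmetric, with $\mathfrak A(\chi,\chi)\ge\frac12\|\chi\|^2$. Lemma 6 gives $\mathfrak D(\chi,\chi)\ge C^{-1}|\chi|^2$. No uniform bound on $\mathcal Q$ itself will be used.

We use Galerkin approximation in finite-dimensional translation-invariant subspaces of $\mathbb W$, which exist by Fourier decomposition. Since $a,b>0$, the map $\mathcal Q$ is injective. Each Galerkin system is therefore a linear ODE with a smooth solution vanishing for $t\le0$. The system may be differentiated tangentially.

Put
$$\mathsf e_s^2=\sum_{|\beta|\le s}\|\mathcal Q\partial^\beta\dot\xi\|_{L^2}^2+\|\partial^\beta\xi\|^2,\qquad \mathsf g_s^2=\sum_{|\beta|\le s}|\partial^\beta\dot\xi|^2,$$
$$R_s=\sum_{m<s}\Lambda_{s+1-m}(\mathsf e_m+\mathsf g_m).$$
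Apply $\partial^\beta$ to (23), with $|\beta|\le s$, and test with $\partial^\beta\dot\xi$. Sort the terms by the number $n$ of derivatives that fall on operators and forms.

- **Terms with $n=0$.** Their sum is
$$\tfrac12\tfrac d{dt}\big(\|\mathcal Q\partial^\beta\dot\xi\|_{L^2}^2+\mathfrak A(\partial^\beta\xi,\partial^\beta\xi)\big)+\mathfrak D(\partial^\beta\dot\xi,\partial^\beta\dot\xi)+O(\mathsf e_s^2+\mathsf e_s\mathsf g_s).$$

- **Terms from $(\mathcal Q\ddot\xi,\mathcal Q\chi)$ with $n\ge1$.** If $n=1$, one factor contains $\mathcal Q$ and the other $\partial\mathcal Q$. Each acts on a derivative of $\dot\xi$ of order at most $s$, so the term is $O(\mathsf e_s\mathsf g_s)$. If $n\ge2$, the term is at most
$$C\Lambda_n(\mathsf e_{s+1-n}+\mathsf g_{s+1-n})(\mathsf e_s+\mathsf g_s)\le CR_s(\mathsf e_s+\mathsf g_s).$$

- **Terms from $\mathcal Q_1,\mathcal Q_0,\mathfrak D,\mathfrak R$ with $n\ge1$.** By (24), these are $O(R_s(\mathsf e_s+\mathsf g_s))$.

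- **Terms from $\mathfrak A$ with $n\ge1$.** Integrate by parts in time to remove the dot from $\partial^\beta\dot\xi$. The boundary term is $O(\Lambda_n\mathsf e_{s-n}\mathsf e_s)$. The new integrand is at most
$$C(\Lambda_{n+1}\mathsf e_{s-n}+\Lambda_n\mathsf e_{s+1-n})\mathsf e_s\le C(\mathsf e_s+R_s)\mathsf e_s.$$

- **The source.** After the same integration by parts, its integral up to time $t$ is at most $C\|\ell\|_{\mathcal H^{s+1}(\mathbb W')}\sup_{[0,t]}\mathsf e_s$.

Let $\mathsf N_s=\sup_t\mathsf e_s+\|\mathsf g_s\|_{L^2(0,T)}$. Young's and Gronwall's inequalities give
$$\mathsf N_s\le C_s\Big(\|\ell\|_{\mathcal H^{s+1}(\mathbb W')}+\sum_{m<s}\Lambda_{s+1-m}\mathsf N_m\Big).$$
By induction and (12),
$$\mathsf N_s\le C_s\sum_{m\le s}\Lambda_{s+1-m}\|\ell\|_{\mathcal H^{m+1}(\mathbb W')}.$$
By interpolation this is a tame bound. A weak limit of the Galerkin solutions solves (23) and obeys the same bounds.

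By (21), (19) and (10), both $u\in\mathcal H^s(\mathcal U)$ and $v\in\mathcal H^s(H^1(\Omega))$ depend tamely on $G$.

### Step 6. Pressure and normal derivatives

The map $(\varphi,\psi)\mapsto JD\cdot\varphi$ sends the test pairs onto $L^2(\Omega)$. Indeed, Bogovskii's theorem gives all functions of mean zero, and the pair $(ye_3,e_3)$ gives $N_3$. The left side of (18) vanishes on the kernel $\mathbb W_t$. So (18) holds for a unique $q(t)\in L^2(\Omega)$.

To estimate $q$, take a smooth function $g$ on $\overline\Omega$. Put $g_*=\int_0^1g\,dy$ and test with
$$\varphi=e_3\int_0^yg,\qquad\psi=(-z\nabla g_*,\,g_*).\tag{25}$$
Then $JD\cdot\varphi=N_3g$. Since $e_{i3}(\psi)=e_{33}(\psi)=0$,
$$\|\varphi\|_{H^1}+\|\psi\|_{\mathcal U}\le C\|g\|_{L^2_yH^2_x}.$$
Since $\psi'$ has zero mean, we may replace $u$ by $\mathring u$ in $\langle\mathcal Su,\psi\rangle$ and use (4).

The map (25) commutes with tangential derivatives. So (18) bounds $N_3q$ tamely in $\mathcal H^s(L^2_yH_x^{-2})$ for all $s$. Hence $q\in\mathcal H^s(L^2)$ is tame.

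The first equation of (16) holds in distributions. Because $D\cdot v=0$,
$$D\cdot\Sigma(v,q)=\eta I_\varepsilon(\varepsilon^2D_1^2+\varepsilon^2D_2^2+D_3^2)v-Dq.\tag{26}$$
Let $\mathsf n=Dy$ and $\omega=\varepsilon^2|\mathsf n'|^2+\mathsf n_3^2$, so that $\omega\ge C^{-1}$. In the momentum equation and in $\partial_y(D\cdot v)=0$, the vector $(\partial_y^2v,\partial_yq)$ is multiplied by
$$\begin{pmatrix}-\eta\omega I_\varepsilon&\mathsf n\\\mathsf n^T&0\end{pmatrix}.$$
This matrix has determinant $-\eta^2\omega^3$, so it is uniformly invertible.

Therefore $W=(v,\nabla v,\partial_yv,q)$ satisfies $\partial_yW=L_1W+L_0G_1$. Here $L_1$ is a first-order tangential operator and $L_0$ is a matrix, both with coefficients as in Section 4. Replacing normal derivatives by tangential ones, one at a time, gives
$$\|W\|_{H^s}\le C_s\Big(\|W\|_{\mathcal H^s(L^2)}+\sum_{m<s}\Lambda_{s-m}\big(\|W\|_{H^m}+\|G_1\|_{H^m}\big)\Big).$$
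By induction, $(v,q)\in H^s$ is tame. Now (18) yields the last equation of (16), which bounds $\mathcal Su\in\mathcal H^s(\mathcal U')$ tamely. This proves (14), and (15) follows from Step 1.

### Step 7. Uniqueness for (16)

Let $(v,q,u)$ be a smooth solution with $G=0$. By (17), $\int N\cdot\zeta=0$. The operators $\Pi$ and $\mathcal J_1$ depend only on the solid component. With $\psi=u-\bar\zeta_3e_3$ we have $u=\Pi\psi$.

The pair $(v-\mathcal J_1\psi,\Pi\dot\psi)$ lies in $\mathbb W_t$, so it is the image of some $(\phi,\dot\psi)\in\mathbb W$. Then $\xi=(\int_0^t\phi,\psi)$ satisfies (21), and satisfies (23) with $\ell=0$. The estimate of Step 5 with $s=0$ gives $\xi=0$. Then (18) gives $q=0$. This completes the proof of Proposition 7. ∎

## 6. Proof of Theorem 1

**Existence.** Let $\theta_n=2^{(3/2)^n}$ and $X_0=X^0$. Define
$$F_n=\mathcal F(X_n),\qquad Y_n=-\Psi(X_n)F_n,\qquad X_{n+1}=X_n+S_{\theta_n}Y_n.$$
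We show by induction that, for a suitable $L\ge1$ and small $r$,
$$\|X_n-X^0\|_{2d}\le\rho,\qquad\|F_n\|_0\le Lr\theta_n^{-1}.\tag{27}$$
For $n=0$ this holds if $L$ is large. Assume it up to $n$. The constants below do not depend on $n$ or $L$.

By (9) and (14), $\|Y_m\|_s\le C_s(r+\|X_m-X^0\|_{s+2d})$ for $m\le n$. So, for $s\ge2d$,
$$r+\|X_{m+1}-X^0\|_s\le C_s\theta_m^{2d}(r+\|X_m-X^0\|_s).$$
We have $\prod_{m<n}\theta_m\le\theta_n^2$ and $C_s^n\le C_s'\theta_n$. Hence, for every $s$,
$$\|F_n\|_s+\|Y_n\|_s\le C_sr\theta_n^{4d+1}.\tag{28}$$

The exponent in (28) does not depend on $s$. Interpolating between (27) and (28) at a sufficiently high index gives $\|F_n\|_{2d}\le CLr\theta_n^{-3/4}$. Then (14) gives $\|Y_n\|_d\le CLr\theta_n^{-3/4}$. A second interpolation gives
$$\|Y_n\|_s\le C_sLr\theta_n^{-1/2}\quad\text{for every }s.\tag{29}$$
The same bound holds at the earlier steps. Summing gives $\|X_{n+1}-X^0\|_{2d}\le CLr$, which is at most $\rho$ for small $r$.

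Next, by (9),
$$F_{n+1}=\big(F_n+\mathcal F'(X_n)Y_n\big)+\mathcal F'(X_n)(S_{\theta_n}-1)Y_n+O(\|Y_n\|_d^2).$$
Use (15) for the first term, and (28) with $s=5d+3$ for the second. This gives
$$\|F_{n+1}\|_0\le(C_1L^2r^2+C_2r)\,\theta_n^{-3/2}.$$
Choose $L\ge2C_2$ and then $r_0\le1/(2C_1L)$. This closes the induction.

By (29), $X_n$ converges in every norm to a solution $X$ with
$$\|X-X^0\|_s\le C_sr.\tag{30}$$
The Lamé system makes $U$ smooth in $z$ as well. The estimate in Theorem 1 follows from (30), Lemma 4, (4) and Sobolev embedding.

**Uniqueness.** Let $X+Y$ be another smooth solution. Let $t_*$ be the last time up to which $Y$ vanishes, and suppose $t_*<T$.

Replace $T$ by $T'\in(t_*,T]$. By translation in time, the constants in Proposition 7 and in the interpolation inequalities do not depend on $T'$. As $T'\downarrow t_*$, we have $\|Y\|_{4d}\to0$. Since $\mathcal F(X)=\mathcal F(X+Y)=0$, Taylor's formula gives $\|\mathcal F'(X)Y\|_d\le C\|Y\|_{2d}^2$. Therefore
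$$\|Y\|_0=\|\Psi(X)\mathcal F'(X)Y\|_0\le C\|Y\|_{2d}^2\le C\|Y\|_{4d}\|Y\|_0.$$
So $Y=0$ up to some $T'>t_*$, a contradiction. ∎

## 7. Proofs of Theorems 2 and 3

### Proof of Theorem 2

By (4), (5) and (30),
$$\partial_zU_3=h^2\big(\nu\tilde z\Delta w+O(r)\big)\quad\text{in }L^2.$$
Here $\Delta w\not\equiv0$, because $\bar w=0$ and $w\not\equiv0$. Integrate in $z$ and subtract the vertical mean. This gives the lower bound for $U_3$.

By (26), the third component of $\mathcal F_1=0$ reads
$$D_3P=\varepsilon f_3\circ\Phi+\eta\varepsilon^2D_3^2V_3+O(\varepsilon^4).$$
Integrating in $y$ in the same way gives the lower bound of order $\varepsilon$ when $f_3$ does not vanish on the limiting domain. If $f_3\equiv0$, then
$$\partial_yP=\varepsilon^2\big(\eta H^{-1}\partial_y^2V_3^0+O(r)\big).$$
We have $V_3^0=\partial_yV_3^0=0$ at $y=0$, while $V_3^0|_1=\dot w\not\equiv0$. So $\partial_y^2V^0_3\not\equiv0$, and the lower bound of order $\varepsilon^2$ follows. ∎

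### Proof of Theorem 3

**(a)** For $\delta=0$, system (3) is
$$\dot w-\frac1{12\eta}\Delta(b_0\ddot w+B\Delta^2w)=F,\qquad c_0\ddot A+\eta\dot A=\int_\Omega yf',$$
with $F=-\frac1{2\eta}\operatorname{div}\int_0^1y(1-y)f'\,dy$. These are linear ODEs for $A$ and for the Fourier modes of $w$. Testing with $\dot w$ and $\dot A$ gives
$$\|\dot w\|_{L^2}\le\|F\|_{L^2},\qquad\eta\|\dot A\|_{L^2}\le\|f\|_{L^2}.$$
The same holds for all tangential derivatives, independently of $(b_0,c_0)$.

**(b)** The unique weak solution of the linear problem satisfies the usual energy inequality; see [4, Section 2]. The work of the force is at most $\|f\|_{L^2}|V|_{\mathcal V}$ at each time. Lemmas 5 and 6, together with $\dot Z=V|_1$, give
$$\int_0^T|V|_{\mathcal V}^2\,dt+\sup_t\|U\|_{\mathcal U}^2\le C\|f\|_{L^2}^2.$$
For $g\in C_c^\infty(\Omega\times(0,T))$, test with (25) and integrate by parts in time. This gives $|\langle P,g\rangle|\le C_g\|f\|_{L^2}$.

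Thus the linear maps from $f$ to the quantities in (b) are uniformly bounded. By Theorem 1 they converge on the dense set of smooth forces vanishing near $t=0$. Hence they converge for every $f\in L^2$. The limit solves (3), because $A$ and each Fourier mode of the reduced solution depend continuously on $f$.

**(c)** With $b_0=c_0=0$ and $w(0)=A(0)=0$, the reduced solution is smooth on $[0,T]$. The computation in Lemma 4 applies on this interval. Now $\mathcal F_2=\mathcal F_3=0$, and $\mathcal F_4=O(r)$ has third component of mean zero. Replacing $V^0$ by $V^0-\mathcal E\mathcal F_4$ makes all the constraints exact.

Let $(v,u)$ be the difference between the true and the approximate solution, and put $\xi=(\int_0^tv,u)\in\mathbb W$. The difference solves the linear problem with a source of size $O(r)$ in $H^1(0,T;\mathbb W')$. Its initial displacement is zero and its initial kinetic energy is $O(a+b+c)$. The energy inequality, with the source integrated by parts in time, gives
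$$\int_0^T|v|_{\mathcal V}^2\,dt+\sup_t\|\xi\|^2\le C(a+b+c)+Cr\sup_t\|\xi\|.$$
Since $a\le M\varepsilon^2$ and $b\le c\le1$, the error is $O(\varepsilon+h^2+\sqrt c)$. ∎
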